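\documentclass{llncs}

\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathcal{F}}
\newcommand{\Z}{\mathcal{Z}}
\renewcommand{\Re}{\mathbb{R}}

\title{Small Pseudo-disks and Delaunay Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that every finite family of pseudo-disks in the plane has a member that intersects at most $16$ pairwise disjoint members. The best previous constant was $156$, due to Pinchasi (SIAM J. Discrete Math. 2014). We also construct a family in which every member intersects six pairwise disjoint members, so the constant $5$ that holds for disks fails for pseudo-disks. The optimal constant thus lies between $6$ and $16$; its exact value remains open. As corollaries, we obtain a $16$-approximation for maximum weight independent set in pseudo-disk graphs that needs no geometric representation, and a deterministic $25$-approximation for monotone submodular objectives.
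\end{abstract}

\section{Introduction}

Many arguments about disks in the plane begin by picking the smallest one. Any disks that intersect it and are pairwise disjoint must have their centers in directions more than $60^\circ$ apart, so there are at most five of them. This observation is behind simple algorithms for coloring and packing disks~\cite{MBHRR95}, and is the motivating example of {\em inductively $k$-independent graphs}~\cite{AADK02,YB12}. In this paper, we consider the same question for pseudo-disks, that is, regions whose boundaries pairwise cross at most twice. Pseudo-disks have no meaningful notion of size, and it is not clear which member should take the place of the smallest disk.

Pinchasi~\cite{Pin14} showed that a suitable member exists nevertheless.

\begin{theorem}[\cite{Pin14}]\label{thm_pin}
Every nonempty finite family $\F$ of pseudo-disks has a member $D$ such that at most $156$ pairwise disjoint members of $\F$ intersect $D$.
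\end{theorem}

Later, Dalal {\em et al.}~\cite{DGRR24} extended this statement, with the same constant, to non-piercing regions. The constant directly determines the guarantees of several algorithms on pseudo-disk graphs, such as those of Chekuri and Quanrud~\cite{CQ23}. Let $c$ be the smallest integer that can replace $156$ in Theorem~\ref{thm_pin}. To our knowledge, no better upper bound on $c$ was known, and no example excluded that $c\leq 5$, as for disks.

\paragraph{Our results.}
We improve both sides.

\begin{theorem}\label{thm_main}
We have $6\leq c\leq 16$.
\end{theorem}

The general plan for the upper bound is Pinchasi's: we look for the small member in a subfamily $J$ of disjoint pseudo-disks, and study $J$ through a planar graph. We also use his shrinking lemma. The usual graph in this context is the Delaunay graph, in which two members of $J$ are adjacent when some pseudo-disk intersects these two and no other. Its degrees do not bound the quantity we are interested in, because many disjoint pseudo-disks can run between the same two members of $J$. We therefore keep one edge for every {\em homotopy class} of such connections.

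Section~\ref{sec_thin} handles the pseudo-disks that intersect at most two members of $J$. In Section~\ref{sec_multi}, we show that the resulting Delaunay multigraph still has at most $3|J|-6$ edges. In Section~\ref{sec_thick}, we show that each edge accounts for at most two of the remaining pseudo-disks, and deduce the upper bound. The lower bound is proved in Section~\ref{sec_lb}, and Section~\ref{sec_appl} contains algorithmic corollaries. We do not determine $c$ exactly.

\paragraph{Definitions.}
A finite family of compact regions of the plane, each bounded by a Jordan curve, is a family of {\em pseudo-disks} if any two boundaries either are disjoint or meet in exactly two points, at which they cross. When the boundaries of $y$ and $z$ cross, $y\cup z$ is a topological disk made of three path-connected pieces: the {\em lens} $y\cap z$ and the two {\em lunes} $y\setminus z$ and $z\setminus y$. The lens is a closed disk bounded by two arcs, and one lune is attached along each of them. We regard the plane as a sphere with one point removed.

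A {\em packing} is a subfamily of pairwise disjoint members. A {\em flower} at $D\in\F$ is a packing all of whose members intersect $D$, and these members are its {\em petals}. We denote by $s(D)$ the largest size of a flower at $D$. Hence $c$ is the supremum of $\min_{D\in\F}s(D)$ over all families $\F$.

In Sections~\ref{sec_thin} to~\ref{sec_thick}, we fix a family $\F$ and a packing $J\subseteq\F$ of maximum size $n$. For a region $y$, let $J(y)$ be the set of members of $J$ that intersect $y$. A member $y$ of $\F$ is {\em thin} if $|J(y)|\leq 2$, and {\em thick} otherwise.

\section{Counting Thin Petals}\label{sec_thin}

We begin with the easier of the two kinds of petals. They are controlled by the following exchange property.

\begin{lemma}\label{lem_exchange}
For any packing $M\subseteq\F$, we have $|M|\leq\bigl|\bigcup_{y\in M}J(y)\bigr|$.
\end{lemma}
\begin{proof}
Let $U=\bigcup_{y\in M}J(y)$. No member of $J\setminus U$ intersects a member of $M$. Hence $(J\setminus U)\cup M$ is a packing of size $n-|U|+|M|$, and this number is at most $n$.
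\qed\end{proof}

\begin{corollary}\label{cor_thin}
Consider a flower at $D\in J$, and suppose that its thin petals together intersect at most $d$ members of $J$ other than $D$. Then it has at most $d+1$ thin petals.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem_exchange} to the set of thin petals.
\qed\end{proof}

A thick petal may intersect arbitrarily many members of $J$, so this argument gives nothing for it. We will instead shrink it until it intersects only two. The next lemma allows us to do so. It rests on the sweeping theorem of Snoeyink and Hershberger~\cite{SH89}; for this formulation, see also~\cite{AKP21}.

\begin{lemma}[\cite{Pin14}]\label{lem_shrink}
Let $\mathcal{G}$ be a family of pseudo-disks and $\mathcal{B}$ a family of pairwise disjoint sets in the plane. Suppose that $y\in\mathcal{G}$ intersects at least two members of $\mathcal{B}$, one of which is $D$. Then there is a region $z\subseteq y$ that intersects $D$ and exactly one other member of $\mathcal{B}$, and such that $\mathcal{G}\cup\{z\}$ is a family of pseudo-disks.
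\end{lemma}

\section{The Delaunay Multigraph}\label{sec_multi}

In this section we assume that $n\geq 3$. Let $\Z$ be a finite set of regions such that $J\cup\Z$ is a family of pseudo-disks and $|J(z)|=2$ for every $z\in\Z$. We call the members of $\Z$ {\em connectors}, and the two members of $J(z)$ the {\em ends} of $z$.

Contracting each member of $J$ to a point turns the sphere into a sphere $\Sigma$ with $n$ marked points. An {\em arc} is a simple curve in $\Sigma$ that joins two distinct marked points and has no marked point in its interior. Two arcs are {\em equivalent} if they have the same endpoints and are homotopic, with fixed endpoints, through curves whose interiors avoid the marked points.

A {\em track} of a connector $z$ with ends $A$ and $B$ is a simple curve in $z$ that goes from $A$ to $B$ and whose interior avoids $A\cup B$. Every curve in $z$ from $A$ to $B$ contains a track. Since $z$ intersects no other member of $J$, each track becomes an arc in $\Sigma$.

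\begin{lemma}\label{lem_class}
All tracks of a connector are equivalent.
\end{lemma}
\begin{proof}
Let $A$ and $B$ be the ends of $z$. Each of them is either contained in $z$ or overlaps it in a lens, and they are disjoint. Hence $z\cup A\cup B$ is a closed disk. It avoids the other members of $J$, and so does a slightly larger open disk. In $\Sigma$, the latter is a disk that contains all tracks of $z$ and exactly two marked points. In such a disk, there is only one class of arcs joining the two marked points.
\qed\end{proof}

We call the equivalence class of the tracks of $z$ the {\em class} of $z$. The {\em Delaunay multigraph} $G(J,\Z)$ has vertex set $J$, and has one edge for each class that occurs among the connectors, joining the two ends of these connectors.

If parallel edges are merged, we obtain a Delaunay graph in the usual sense, which is known to be planar~\cite{BPR13,Pin14}. Planarity alone does not limit the number of parallel edges. We need a drawing in which each edge stays in its own class. (For Delaunay graphs of points, drawings with the edges inside their pseudo-disks were obtained by Keszegh and P\'alv\"olgyi~\cite{KP18}.) It is enough to look at two connectors at a time.

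\begin{lemma}\label{lem_two}
Any two connectors $z$ and $z'$ either have the same class, or have tracks with disjoint interiors.
\end{lemma}
\begin{proof}
This is clear if $z$ and $z'$ are disjoint. If one contains the other, they have the same ends, and a track of the smaller one is a track of both. Suppose then that their boundaries cross, and let $L=z\cap z'$. Every member of $J$ that intersects $L$ is an end of both connectors, so there are at most two such members.

If $L$ intersects two members of $J$, then it contains a curve between them. This curve contains a common track of $z$ and $z'$, and the classes are equal.

If $L$ intersects no member of $J$, then both ends of $z$ intersect the lune $z\setminus z'$. This lune is path-connected, so it contains a track of $z$, which is disjoint from every track of $z'$.

Finally, suppose that $L$ intersects exactly one member $A$. Let $B$ and $B'$ be the other ends of $z$ and $z'$, respectively; they may be equal. Then $B$ intersects $z\setminus z'$, and $B'$ intersects $z'\setminus z$. Pick a point $p\in L\cap A$. Inside the disk $L$, draw two curves that share only $p$, going from $p$ to the two arcs that bound $L$. Continue one of them inside $z\setminus z'$ until it reaches $B$, and the other inside $z'\setminus z$ until it reaches $B'$. The first curve contains a track of $z$, and the second a track of $z'$. These tracks can share only $p$, which lies in $A$ and is therefore interior to neither.
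\qed\end{proof}

\begin{lemma}\label{lem_edges}
The multigraph $G(J,\Z)$ has at most $3n-6$ edges.
\end{lemma}
\begin{proof}
We use standard facts on arcs in punctured surfaces (see, e.g.,~\cite[Section~1.2]{FM12}). Since $n\geq 3$, the sphere $\Sigma$ minus its marked points has a complete hyperbolic metric of finite area. Every class of arcs contains a unique geodesic, this geodesic is simple, and the geodesics of two distinct classes cross as few times as possible among all representatives of these classes.

By Lemma~\ref{lem_two}, the geodesics of the edges of $G(J,\Z)$ thus have pairwise disjoint interiors. Such a system of geodesics extends to an ideal triangulation, that is, a triangulation of $\Sigma$ whose vertices are the $n$ marked points. By Euler's formula, this triangulation has $3n-6$ edges.
\qed\end{proof}

\section{Counting Thick Petals}\label{sec_thick}

We now show why the edges were defined by homotopy. Two disjoint thick petals can use the same edge, by passing on opposite sides of its far end. A third petal using that edge, however, leaves one of the three trapped between the other two.

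\begin{lemma}\label{lem_three}
Let $y_1,y_2,y_3$ be pairwise disjoint members of $\F$, and let $z_i\subseteq y_i$ be connectors that all have the same class. Then one of the $y_i$ is thin.
\end{lemma}
\begin{proof}
Let $D$ and $B$ be the common ends of the connectors, and let $\gamma_i$ be a track of $z_i$. The three tracks are pairwise disjoint, so they cut the annulus obtained by removing $D\cup B$ from the sphere into three faces. Every other member of $J$ avoids the connectors, and hence lies in one of these faces.

We claim that only one face contains members of $J$. Suppose that $N,N'\in J$ lie in different faces, and let $\gamma_i$ and $\gamma_j$ be the tracks that bound the face of $N$. In $\Sigma$, these two tracks form a simple closed curve that separates $N$ from $N'$. Such a curve is not contractible in $\Sigma\setminus\{N,N'\}$. On the other hand, a homotopy from $\gamma_i$ to $\gamma_j$ that avoids $N$ and $N'$ contracts it. This contradiction proves the claim. We renumber so that the two faces incident to $\gamma_2$ contain no member of $J$.

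Next we observe that $y_2\setminus(D\cup B)$ is connected. The region $y_2$ intersects the disjoint sets $D$ and $B$, so it is contained in neither. It also contains neither, because $y_1$ intersects both and is disjoint from $y_2$. Therefore each of $\partial D$ and $\partial B$ traverses $y_2$ along a single curve, which cuts off a lens. The two lenses are disjoint, and removing them from the disk $y_2$ leaves a connected set.

This connected set contains the interior of $\gamma_2$, and avoids $\gamma_1\subseteq y_1$ and $\gamma_3\subseteq y_3$. Hence it lies in the union of $\gamma_2$ and its two incident faces, where there is no member of $J$. We conclude that $J(y_2)=\{D,B\}$.
\qed\end{proof}

The upper bound of Theorem~\ref{thm_main} holds in the following stronger form.

\begin{theorem}\label{thm_upper}
In any nonempty finite family of pseudo-disks, every packing of maximum size has a member $D$ with $s(D)\leq 16$.
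\end{theorem}
\begin{proof}
A flower is a packing, so $s(D)\leq n$, and we may assume that $n\geq 3$. For every $D\in J$, fix a flower $F_D$ at $D$ of size $s(D)$.

Consider one after the other the pairs $(D,y)$ with $D\in J$, $y\in F_D$ and $|J(y)|\geq 2$. For each of them, apply Lemma~\ref{lem_shrink} with $\mathcal{B}=J$, taking for $\mathcal{G}$ the family $\F$ together with all regions constructed so far. This gives a region $z(D,y)\subseteq y$ that intersects $D$ and exactly one other member of $J$. Let $\Z$ be the set of all these regions. By construction, $J\cup\Z$ is a family of pseudo-disks, so $\Z$ is a set of connectors.

By Lemma~\ref{lem_edges}, the degrees in $G(J,\Z)$ sum to at most $6n-12$. Hence some $D\in J$ has degree $d\leq 5$. We count the petals of $F_D$.

For each thick petal $y$, the class of $z(D,y)$ is one of the $d$ edges incident to $D$. By Lemma~\ref{lem_three}, no edge is obtained from three thick petals. So there are at most $2d$ thick petals.

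If a thin petal $y$ intersects a member $B\neq D$ of $J$, then $D$ and $B$ are the ends of $z(D,y)$, and $B$ is a neighbor of $D$. There are at most $d$ neighbors, so Corollary~\ref{cor_thin} shows that there are at most $d+1$ thin petals.

Altogether, $s(D)\leq 3d+1\leq 16$.
\qed\end{proof}

\section{Lower Bound}\label{sec_lb}

We now turn to the other half of Theorem~\ref{thm_main}. The idea is to place a ring of small regions along the equator of the sphere. Each of them gets three petals in each hemisphere: one running to the left, one to the right, and one to the pole. All of these petals are long enough to have six petals of their own.

\begin{theorem}\label{thm_lower}
There is a family of $192$ pseudo-disks in which every member intersects six other members that are pairwise disjoint.
\end{theorem}
\begin{proof}
We view the sphere as the cylinder $(\Re/36\mathbb{Z})\times\Re$, with coordinates $(u,v)$, together with a north pole at $v=+\infty$ and a south pole at $v=-\infty$. For $0\leq i\leq 35$, let $\varepsilon_i=(i+1)/1000$. For $0\leq i\leq 35$ and $0\leq j\leq 5$, define
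\begin{align*}
C_i&=[i-0.3,\ i+0.3]\times[-1,\ 1],\\
A_i&=[i+0.2,\ i+4.8]\times[0.5+\varepsilon_i,\ 2+\varepsilon_i],\\
P_i&=\bigl([i-0.1,\ i+0.1]\times[0.9,\ 4]\bigr)\cup\{v\geq 3+\varepsilon_i\},\\
W_j&=[6j-0.45,\ 6j+5.45]\times[0.25,\ 5].
\end{align*}
The indices of $C$, $A$ and $P$ are taken modulo $36$. The region $P_i$ consists of a {\em cap}, which includes the north pole, and a {\em stem} hanging from it. The family consists of these regions and of the mirror images of $A_i$, $P_i$ and $W_j$ in the equator $v=0$. It has $36+2(36+36+6)=192$ members, all of which are closed disks. None of them contains the point $(0.5,0)$, so removing this point gives a family of compact regions in the plane.

We first check that they are pseudo-disks. The regions $A_i$, $P_i$ and $W_j$ lie above the equator, and their mirror images lie below it. By symmetry, it suffices to examine the pairs among the regions displayed above.
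\begin{itemize}
\item The $C_i$ are pairwise disjoint, and so are the $W_j$.
\item Two regions $A_i$ and $A_k$ are congruent rectangles at different heights and different horizontal positions. They are disjoint or overlap at a corner.
\item The region $A_i$ overlaps $C_i$ and $C_{i+5}$ at a corner. Each of $C_{i+1},\ldots,C_{i+4}$ enters $A_i$ through its bottom side and ends inside it. The other $C_k$ are disjoint from $A_i$.
\item The stem of $P_i$ enters $C_i$ through its top side and ends inside it. The other $C_k$ are disjoint from $P_i$.
\item The stem of $P_i$ enters each of $A_{i-4},\ldots,A_{i-1}$ through its top side and ends inside it. The other $A_k$ are disjoint from $P_i$.
\item If $\varepsilon_i<\varepsilon_k$, then the cap of $P_k$ lies in the interior of $P_i$. The two boundaries meet only where the two sides of the stem of $P_k$ cross the circle $v=3+\varepsilon_i$.
\item Each of $C_{6j},\ldots,C_{6j+5}$ enters $W_j$ through its bottom side and ends inside it. The other $C_k$ are disjoint from $W_j$.
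\item The vertical range of $A_i$ is interior to that of $W_j$, and $A_i$ is narrower than $W_j$. So the boundary of $A_i$ meets at most one vertical side of $W_j$, which it then crosses twice, and no horizontal side.
\item The boundaries of $P_i$ and $W_j$ meet only where the two vertical sides of $W_j$ cross the circle $v=3+\varepsilon_i$.
\end{itemize}
In each case, the two boundaries are disjoint or cross exactly twice.

It remains to exhibit the flowers. The regions $A_{i-5}$, $P_i$ and $A_i$ are pairwise disjoint and intersect $C_i$. With their mirror images, they form a flower of size six at $C_i$. The regions $C_i,\ldots,C_{i+5}$ form a flower at $A_i$, the regions $C_{6j},\ldots,C_{6j+5}$ form a flower at $W_j$, and $W_0,\ldots,W_5$ form a flower at $P_i$. The mirror images are handled by symmetry.
\qed\end{proof}

Theorems~\ref{thm_upper} and~\ref{thm_lower} together prove Theorem~\ref{thm_main}.

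\section{Applications to independent set problems}\label{sec_appl}

\paragraph{Elimination orderings.}
A graph is {\em inductively $k$-independent} if its vertices can be ordered so that the later neighbors of each vertex contain no independent set of size $k+1$~\cite{AADK02,YB12}. A {\em pseudo-disk graph} is the intersection graph of a family of pseudo-disks. Removing members from such a family leaves a family of pseudo-disks, so Theorem~\ref{thm_upper} can be applied repeatedly. At each step, a suitable vertex is found by examining all sets of $17$ neighbors of each vertex. In the intersection graph of the family of Theorem~\ref{thm_lower}, no vertex can come first if $k=5$. This gives the following.

\begin{corollary}\label{cor_order}
Every pseudo-disk graph is inductively $16$-independent, and a corresponding ordering can be computed in polynomial time from the graph alone. Some pseudo-disk graphs are not inductively $5$-independent.
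\end{corollary}

\paragraph{Weighted independent sets.}
Chan and Har-Peled~\cite{CH12} obtained a constant-factor approximation for packing weighted pseudo-disks by rounding a linear program defined by their arrangement. When only the graph is given, one can use the algorithm of Akcoglu {\em et al.}~\cite{AADK02} (see also~\cite{YB12}). Given an inductively $k$-independent ordering, it returns an independent set with at least a $1/k$ fraction of the optimal weight. Theorem~\ref{thm_pin} gives the factor $156$ in this way, and Corollary~\ref{cor_order} reduces it as follows.

\begin{corollary}
Maximum weight independent set in pseudo-disk graphs has a deterministic polynomial-time $16$-approximation that does not use a geometric representation.
\end{corollary}

\paragraph{Submodular objectives.}
Chekuri and Quanrud~\cite{CQ23} studied the maximization of a monotone submodular function, given by a value oracle, over the independent sets of a graph. Given an inductively $k$-independent ordering, their deterministic algorithm achieves the factor $k+1+2\sqrt{k}$. For pseudo-disk graphs, Theorem~\ref{thm_pin} makes this about $182$. With $k=16$ we obtain our last corollary.

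\begin{corollary}
Maximizing a monotone submodular function over the independent sets of a pseudo-disk graph has a deterministic polynomial-time $25$-approximation that does not use a geometric representation.
\end{corollary}

\end{document}
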